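\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Superlevel sets by the second derivative test]{Superlevel sets of Laplace--Beltrami eigenfunctions by the second derivative test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a calculus proof of G.~Poliquin's lower bound for the volume of the superlevel sets of an eigenfunction in a nodal domain. We touch the graph of the eigenfunction with paraboloids, as in the work of X.~Cabr\'e and O.~Savin, and apply the second derivative test at the points of contact. One argument covers every dimension $n\geq2$, with or without boundary. It needs no Green function, heat kernel, Brownian motion, rearrangement or Sobolev inequality. Poliquin's bounds on nodal extrema follow, and a small change handles the Neumann condition.
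\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Notation}

Throughout, $(M,g)$ is a smooth, compact, connected Riemannian manifold of dimension $n\geq2$, whose boundary is smooth and may be empty. We write $\Delta_g=-\operatorname{div}_g\nabla_g$, and $u_\lambda\in C^\infty(M)$ is a real solution of
\begin{equation}\label{eigen}
\Delta_g u_\lambda=\lambda u_\lambda \ \text{ in } M,\qquad u_\lambda=0\ \text{ on }\partial M,
\end{equation}
with $\lambda>0$ and $\|u_\lambda\|_2=1$. The norms $\|\cdot\|_p$ and the volume $\Vol_g$ refer to the Riemannian measure $d\sigma$.

In coordinates, the gradient $\nabla$, the Hessian $D^2$, the norm $|\cdot|$ and the open balls $B(x,r)$ are always the Euclidean ones. The Lebesgue measure of $E\subset\R^n$ is $|E|$, and $\alpha_n=|B(0,1)|$.

\subsection{Volume of superlevel sets}

The nodal domains $A_i$ of $u_\lambda$ are the connected components of $\{u_\lambda\neq0\}$. For $\delta\in(0,1)$, put
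\[
m_{A_i}=\max_{A_i}|u_\lambda|,\qquad V^i_\delta=\{x\in A_i:|u_\lambda(x)|\geq\delta m_{A_i}\}.
\]
Since $u_\lambda$ vanishes on $\overline{A_i}\setminus A_i$, the maximum is attained and $V^i_\delta$ is compact.

The main theorem of \cite{P}, Theorem 1.2.4 there, bounds $\Vol_g(V^i_\delta)$ from below by a multiple of $\lambda^{-n/2}$ when $\delta$ is fixed and $\lambda$ is large. We prove it in the following form.

\begin{theorem}\label{main}
There is a constant $k_g>0$, depending only on $(M,g)$, such that
\begin{equation}\label{maineq}
\Vol_g(V^i_\delta)\geq k_g\,(1-\delta)^{\frac n2}\lambda^{-\frac n2}
\end{equation}
for every solution of \eqref{eigen}, every nodal domain $A_i$ and every $\delta\in(0,1)$.
\end{theorem}

The proof in \cite{P} develops a Euclidean argument of F.~Nazarov and M.~Sodin. It solves an auxiliary Poisson problem, estimates the solution through a pointwise bound for the Green function and the bathtub principle, and ends with the maximum principle. Surfaces are treated separately, by an inner radius estimate.

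Later approaches use diffusion. For $n\geq3$, B.~Georgiev and M.~Mukherjee \cite{GM} showed with Brownian motion and capacity that a nodal domain almost contains a ball of radius comparable to $\lambda^{-1/2}$ around its extremum. P.~Charron and D.~Mangoubi \cite{CM} reproved this with heat kernel bounds. The closest recent work is that of Mukherjee \cite[Sections 1.1 and 7]{Mu}, who obtains \eqref{maineq} on closed manifolds, including the factor $(1-\delta)^{n/2}$, by optional stopping for Brownian motion. Thus our contribution is the proof rather than the inequality.

All of these arguments require a kernel or a diffusion on $M$ to be constructed and estimated. Ours uses the equation only pointwise. To see the idea, suppose that the metric is flat and that $0<u\leq1=u(x_0)$ on the nodal domain. Let $|y-x_0|<\sqrt{(1-\delta)/\lambda}$. The maximum of $u(z)-\lambda|z-y|^2$ over the nodal domain exceeds $\delta$, so it is attained at a point $x$ of the superlevel set. The map $T(z)=z-\nabla u(z)/(2\lambda)$ sends $x$ to $y$, and $DT(x)$ is positive semidefinite with trace $n+u(x)/2$. Hence a part of the superlevel set is mapped onto a ball, with bounded Jacobian. It remains to use a familiar fact from calculus.

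\begin{lemma}\label{jac}
Let $E\subset\R^n$ be compact, and let $T$ be a $C^1$ map from an open neighbourhood of $E$ to $\R^n$. If $|\det DT|\leq L$ on $E$, then $|T(E)|\leq L|E|$.
\end{lemma}

Measuring a set of contact points in this way is the Alexandrov--Bakelman--Pucci method. The version with paraboloids is taken from Cabr\'e \cite[Lemma 4.1]{C1} and Savin \cite[Lemma 2.1]{Sa}, who used it for Harnack inequalities; see also \cite{WZ}. The method is also known to bound the principal eigenvalue of a domain from below in terms of its volume \cite{BNV}. Our observation is that, at a nodal extremum, the contact set estimate alone proves Theorem \ref{main}.

\begin{remark}
Both exponents in \eqref{maineq} are optimal. For $\prod_j\cos(Nx_j)$ on $\R^n/(2\pi\mathbb Z)^n$ we have $\lambda=nN^2$, and $V^i_\delta$ lies in a cube of side $2N^{-1}\arccos\delta\leq\pi N^{-1}\sqrt{1-\delta}$. We do not optimize $k_g$. For Euclidean domains, better numerical constants are given in \cite[Lemma 1.2.2]{P} and \cite[Corollary 7.3]{Mu}.
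\end{remark}

\subsection{Nodal extrema}

Sums of the numbers $m_{A_i}$ were estimated by L.~Polterovich and M.~Sodin \cite{PS} on surfaces, and in \cite{P} in all dimensions. The passage from Theorem \ref{main} to these estimates is Poliquin's, and we include it for completeness.

\begin{theorem}\label{extrema}
For every $p\in[1,\infty)$,
\begin{equation}\label{extremaeq}
\sum_i m_{A_i}^p\leq 2^{p+\frac n2}k_g^{-1}\,\lambda^{\frac n2}\,\|u_\lambda\|_p^p .
\end{equation}
In particular, $\sum_i m_{A_i}$ and $\sum_i m_{A_i}^2$ are at most $C_g\lambda^{n/2}$.
\end{theorem}

For $p>2$, the right side is controlled by known $L^p$ bounds. Set
\[
s(p)=\max\left\{\frac{n-1}{4}\Big(\frac12-\frac1p\Big),\ \frac n2\Big(\frac12-\frac1p\Big)-\frac14\right\}.
\]
The estimate $\|u_\lambda\|_p\leq C_{g,p}\lambda^{s(p)}$ holds for all $p\geq2$ if $M$ is closed \cite{So}. If $M$ has a boundary, it holds for $p\geq5$ when $n=3$ and for $p\geq4$ when $n\geq4$ \cite{SS}. Inserting it in \eqref{extremaeq} gives the remaining assertions of \cite[Theorems 1.3.1 and 1.6.2]{P}. These $L^p$ bounds are used nowhere else.

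\begin{corollary}
For each finite $p$ in the ranges just listed,
\[
\sum_i m_{A_i}^p\leq C'_{g,p}\,\lambda^{\frac n2+p\,s(p)}.
\]
\end{corollary}

\subsection{Neumann boundary conditions}

In \cite[Theorem 1.5.2]{P}, the sums with $p=1,2$ are estimated for Neumann eigenfunctions of piecewise analytic planar domains, by counting the nodal domains that reach the boundary. When the boundary is smooth, our proof applies to such nodal domains directly, in any dimension.

\begin{theorem}\label{neumann}
Theorems \ref{main} and \ref{extrema} remain true if the boundary condition in \eqref{eigen} is replaced by $\partial_\nu u_\lambda=0$, where $\nu$ is the unit normal to $\partial M$.
\end{theorem}

\subsection{Structure of the paper}

Section \ref{Smain} contains the proof of Theorem \ref{main}. Theorems \ref{extrema} and \ref{neumann} are derived in Sections \ref{Sextrema} and \ref{Sneumann}. Section \ref{Sjac} recalls the standard proof of Lemma \ref{jac}.

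\section{Proofs of main results}

\subsection{Proof of Theorem \ref{main}}\label{Smain}

Multiplying $g$ by a constant does not change $\lambda^{n/2}\Vol_g(V^i_\delta)$, so we may assume that all positive eigenvalues are at least $1$.

Fix finitely many charts, each with image $B(0,4)$ or $B(0,4)\cap\{z_n\geq0\}$, whose parts $\{|z|<1\}$ cover $M$. In each chart,
\[
-\Delta_gf=\tr(G\,D^2f)+b\cdot\nabla f,\qquad d\sigma=(\det G)^{-1/2}\,dz,
\]
where $G=(g^{jk})$ and $b$ is a smooth vector field. By compactness there is $K\geq1$ such that, in all these charts,
\begin{equation}\label{K}
K^{-1}I\leq G\leq KI\quad\text{and}\quad|b|\leq K\qquad\text{for }|z|\leq3.
\end{equation}

Let $u=\pm u_\lambda/m_{A_i}$, with the sign for which $0<u\leq1$ on $A_i$. Choose $x_0\in A_i$ with $u(x_0)=1$, and work in a chart in which $|x_0|<1$. Put
\[
r=\sqrt{\frac{1-\delta}{\lambda}}<1,\qquad T(z)=z-\frac{\nabla u(z)}{2\lambda}.
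\]
The matrix $DT=I-D^2u/(2\lambda)$ is symmetric. Consider the compact set
\[
E=\{z\in V^i_\delta:\ |z|\leq3,\ \ |\nabla u(z)|\leq2\lambda,\ \ DT(z)\geq0\}.
\]

\medskip
\noindent\emph{Step 1: $T(E)$ contains $B(x_0,r)$.}
Given $y\in\R^n$ with $|y-x_0|<r$, let $x$ maximize
\[
F(z)=u(z)-\lambda|z-y|^2
\]
over the compact set $V^i_\delta\cap\{|z|\leq3\}$. Then
\[
u(x)-\lambda|x-y|^2\geq F(x_0)>1-\lambda r^2=\delta .
\]
Therefore $u(x)>\delta$ and, since $u(x)\leq1$, also $|x-y|<r$. It follows that $x\notin\partial M$ and $|x|<1+2r<3$. So $x$ is an interior point of the set over which we maximized, and the first and second derivative tests give
\[
\nabla u(x)=2\lambda(x-y),\qquad D^2u(x)\leq2\lambda I .
\]
Thus $T(x)=y$, $|\nabla u(x)|\leq2\lambda$ and $DT(x)\geq0$. In particular, $x\in E$.

\medskip
\noindent\emph{Step 2: the Jacobian of $T$ is bounded on $E$.}
The eigenvalue equation reads $-\tr(G\,D^2u)=\lambda u+b\cdot\nabla u$. On $E$ we have $DT\geq0$, so \eqref{K} yields
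\[
K^{-1}\tr DT\leq\tr(G\,DT)=\tr G+\frac u2+\frac{b\cdot\nabla u}{2\lambda}\leq nK+\frac12+K\leq2nK.
\]
The eigenvalues of $DT$ are thus nonnegative, with mean at most $2K^2$. Hence $0\leq\det DT\leq(2K^2)^n$ on $E$.

\medskip
The two steps, Lemma \ref{jac} and the inequality $dz\leq K^{n/2}d\sigma$ give
\[
\alpha_nr^n\leq|T(E)|\leq(2K^2)^n|E|\leq2^nK^{\frac{5n}2}\Vol_g(V^i_\delta).
\]
This is \eqref{maineq} with $k_g=2^{-n}K^{-5n/2}\alpha_n$. \qed

\subsection{Proof of Theorem \ref{extrema}}\label{Sextrema}

The sets $V^i_{1/2}$ are disjoint, and $|u_\lambda|\geq m_{A_i}/2$ on $V^i_{1/2}$. By Theorem \ref{main},
\[
\|u_\lambda\|_p^p\geq\sum_i2^{-p}m_{A_i}^p\Vol_g(V^i_{1/2})\geq2^{-p-\frac n2}k_g\lambda^{-\frac n2}\sum_im_{A_i}^p .
\]
For the last assertion, use $\|u_\lambda\|_2=1$ and $\|u_\lambda\|_1\leq\Vol_g(M)^{1/2}$. \qed

\subsection{Proof of Theorem \ref{neumann}}\label{Sneumann}

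The nodal domains are now relatively open subsets of $M$ that may meet $\partial M$, and the sets $V^i_\delta$ are still compact. In Section \ref{Smain}, the Dirichlet condition served only to keep the contact points off $\partial M$. The Neumann condition can do the same, much as in Cabr\'e's proof of the isoperimetric inequality \cite{C2}.

Take the boundary charts to be dilated boundary normal coordinates, so that $\partial_nu=0$ on $\{z_n=0\}$. If the chart chosen at $x_0$ is an interior one, nothing changes. Otherwise, carry out Step 1 only for those $y\in B(x_0,r)$ with $y_n>0$. They fill at least half of the ball. As before, $u(x)>\delta$ and $|x|<3$, so $x$ is a local maximum of $F$ relative to $\{z_n\geq0\}$. If $x_n=0$, then
\[
\partial_nF(x)=2\lambda y_n>0,
\]
which is impossible at such a maximum. Hence $x_n>0$, and the derivative tests give $y\in T(E)$.

Step 2 is unchanged. Lemma \ref{jac} applies after extending $u$ smoothly across $\{z_n=0\}$ in any way. We obtain \eqref{maineq} with $k_g=2^{-n-1}K^{-5n/2}\alpha_n$, and Section \ref{Sextrema} applies as it stands. \qed

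\subsection{Proof of Lemma \ref{jac}}\label{Sjac}

Tile $\R^n$ by closed cubes of small side $h$, and keep those that meet $E$. Since $E$ is compact, their total volume tends to $|E|$ as $h\to0$. In each such cube $Q$, pick $z\in E\cap Q$. As $DT$ is uniformly continuous near $E$,
\[
|T(x)-T(z)-DT(z)(x-z)|\leq\varepsilon h\qquad(x\in Q),
\]
where $\varepsilon=\varepsilon(h)\to0$ independently of $Q$. So $T(Q)$ lies within distance $\varepsilon h$ of a parallelepiped, possibly flat, of volume at most $Lh^n$ and diameter at most $Ch$. Any point of $T(Q)$ outside this parallelepiped is within $\varepsilon h$ of one of its $2n$ faces. Consequently $|T(Q)|\leq(L+C'\varepsilon)h^n$, with $C$ and $C'$ independent of $Q$ and $h$. Sum over the cubes and let $h\to0$. \qed

\end{document}
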